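\documentclass[pra,aps,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}

\begin{document}

\title{Entangling Nuclear Spins by Dissipation at the Limit Set by Electron Dephasing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two nuclear spins in diamond can be entangled by repeatedly resetting a nearby electron spin. Cross-talk and decoherence, however, flip the phase of the electron with some probability $p$ per parity check, and the demonstrated protocol then has infidelity about $2p$ however often it is repeated. Here we give a protocol with the same three spins and no measurement whose infidelity can be brought below $p^2/(1-p)^2$. We also prove that every protocol with these resources leaves an infidelity of at least $p^2/[(1-p)^2+3p^2]$. The two bounds differ only at order $p^4$. Corresponding bounds hold at every circuit depth: with $k+1$ gate layers between resets and $kp\ll1$, the optimum is $p/k$ to leading order. A rapidly converging version prepares $n$-spin Greenberger-Horne-Zeilinger states with infidelity $O(np^2)$, even under coherent cross-talk to spectator spins with memory. All results are analytical.
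\end{abstract}

\maketitle

Engineered dissipation makes an entangled state the attractor of an open system, so that no initialization is needed \cite{Diehl,Verstraete}. The idea has been realized with atomic ensembles \cite{Krauter}, trapped ions \cite{Barreiro,Lin}, and superconducting circuits \cite{Shankar}. In its digital form, known as stabilizer pumping \cite{Barreiro}, an ancilla records a parity of the system, triggers a correction, and is reset. A phase flip of the ancilla falsifies the record, and the pump itself then creates an error. Known remedies include repeating the parity measurement and keeping the outcomes \cite{Campbell}, or storing redundant syndromes in further qubits \cite{Perlin,Veroni}. Both add resources to the minimal dissipative scheme.

The nitrogen-vacancy (NV) center in diamond is a natural setting for this problem, since its electron spin is at once the controller and the entropy sink of the surrounding nuclei. Wang \textit{et al.}\ \cite{Wang} entangled two $^{13}$C spins by stabilizer pumping, with fidelity $0.579$ ($0.708$ after readout calibration). Repetition did not raise the fidelity, and they identified cross-talk involving a nearby spectator spin as the main limitation. Dissipative schemes have also been proposed for nuclear ensembles \cite{Greiner,Franke}. Gates have since improved greatly, and a recent seven-qubit register reached an average two-qubit gate fidelity of $99.18\%$ \cite{Riggelen}. That work found stochastic phase errors of the electron to be the main gate error, and showed that conditional cross-talk also acts on the electron as a phase flip. To our knowledge, the best fidelity that dissipation can reach under this noise has not been determined. The known limit of algorithmic cooling assumes ideal gates \cite{Raeisi}, and studies of its noisy versions concern specific algorithms \cite{Farahmand,Li}.

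In this paper, we determine this fidelity up to higher-order terms. We construct a protocol that reduces the infidelity of Ref.~\cite{Wang} from first to second order in the phase-flip probability. We prove that its leading term, including the prefactor, cannot be improved by any choice of pulses, controlled gates, and resets. We then extend the second-order suppression to coherent cross-talk and to Greenberger-Horne-Zeilinger (GHZ) states of any size. We report no experiment or simulation.

\textit{The dissipative protocol for two qubits.}---We use two electron levels $\ket0$ and $\ket1$. Optical pumping resets the electron to $\ket0$, and microwave pulses apply rotations $R(\theta)=e^{-i\theta Y_e/2}$. The nuclear Bell states are
\[
\ket{\Phi^\pm}=\frac{\ket{00}\pm\ket{11}}{\sqrt2},\qquad
\ket{\Psi^\pm}=\frac{\ket{01}\pm\ket{10}}{\sqrt2}.
\]
The target is $\ket{\Phi^+}$, with stabilizers $X_1X_2$ and $Z_1Z_2$. For a stabilizer $S$, define the parity check
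\begin{equation}
C_S=\proj0\otimes 1-\proj1\otimes S .
\end{equation}
Up to single-spin rotations, this is a pair of controlled-not gates.

One pumping cycle starts with the electron in $\ket0$ and has three steps. First, we apply
\begin{equation}
R(\theta_k)\,C_S\,R(\theta_{k-1})\cdots R(\theta_1)\,C_S\,R(\theta_0).
\label{train}
\end{equation}
Second, we apply a correction $W$ to the nuclei, controlled on the electron being in $\ket1$. Third, we reset the electron. One round consists of two cycles,
\begin{equation}
\begin{aligned}
\text{cycle 1:}&\quad S=Z_1Z_2,\quad W=H_1H_2,\\
\text{cycle 2:}&\quad S=X_1X_2,\quad W=Z_1,
\end{aligned}
\label{cycles}
\end{equation}
where $H$ is the Hadamard gate. A controlled Hadamard gate is a controlled-not gate conjugated by a single-spin rotation, so no new interaction is required.

Two changes from ordinary stabilizer pumping matter. The first is that the two $\pi/2$ pulses around a single check are replaced by a train of weak pulses. If $S=-1$, the check acts as the identity and the pulses add up. If $S=+1$, it acts as $Z_e$ and successive pulses cancel. A phase flip then spoils the cancellation of only one weak pulse, so it rarely causes a false correction. This mechanism is borrowed from selective pulse trains in magnetic resonance \cite{Morris} and from interaction-free measurement \cite{Kwiat}. Selective drives are also used in autonomous bosonic error correction \cite{Gertler}.

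The second change is the correction $H_1H_2$. It exchanges $\Phi^-$ and $\Psi^+$, and fixes the other two Bell states up to sign. The allowed transitions therefore form a ladder,
\begin{equation}
\Phi^+\ \overset{2}{\longleftrightarrow}\ \Phi^-\ \overset{1}{\longleftrightarrow}\ \Psi^+\ \overset{2}{\longleftrightarrow}\ \Psi^- ,
\label{ladder}
\end{equation}
where the labels give the cycle. The target has only one exit, which halves the leading error. Such ladders are familiar from algorithmic cooling \cite{Raeisi,TwoSort}.

\textit{Theoretical setup.}---A \emph{layer} is an electron-controlled unitary
\begin{equation}
\proj0\otimes W_0+\proj1\otimes W_1,
\label{layer}
\end{equation}
accompanied by the electron dephasing channel
\begin{equation}
\mathcal D(\rho)=(1-p)\rho+pZ_e\rho Z_e,\qquad 0<p<\tfrac12 .
\end{equation}
The two operations commute. We write $v=1-2p$ for the surviving coherence. Electron pulses, resets, and unconditional nuclear unitaries are ideal. A general \emph{cycle} starts with the electron in $\ket0$, applies any sequence of pulses, nuclear unitaries, and layers, and ends with a reset. Its \emph{depth} is its number of layers. The cycles in Eq.~(\ref{cycles}) have depth $k+1$.

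In this model, each sequence of Ref.~\cite{Wang} has one check layer and one correction layer. A flip in the check leaves the pumped stabilizer at $-1$ whatever its previous value, while a flip in the correction is harmless. After any positive number of rounds, that protocol thus has fidelity
\begin{equation}
F=(1-p)^2 .
\label{old}
\end{equation}

Our bounds depend on a single number. For $k\ge1$, let $\varphi\in(0,\pi/\max\{k,2\})$ be the unique solution of
\begin{equation}
\tan\frac{k\varphi}{2}\,\tan\varphi=\frac{1-v^2}{1+v^2},
\label{phi}
\end{equation}
and define
\begin{equation}
\kappa_k=\frac{1+v^2+2v\cos\varphi}{1+v^2-2v\cos\varphi}.
\label{kappa}
\end{equation}
One has $\kappa_1=(1-p)/p$. At fixed $k$ and small $p$, $\varphi^2\simeq4p/k$ and $\kappa_k\simeq k/p$. As $k\to\infty$, $\kappa_k$ increases to $(1-p)^2/p^2$.

We choose the pulse angles $\theta_t=\epsilon\alpha_t$, with
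\begin{equation}
\alpha_t=\cos[(t-\tfrac k2)\varphi]\times
\begin{cases}1,&t=0,k,\\ 1+v^2,&0<t<k.\end{cases}
\label{alpha}
\end{equation}

\textit{Results.}---Our first result gives the fidelity of this protocol (Appendix~\ref{appA}).

\begin{theorem}\label{thm1}
Fix $p$ and $k$, and let $\epsilon>0$ be sufficiently small. From any initial nuclear state, repeated rounds drive the populations of $(\Phi^+,\Phi^-,\Psi^+,\Psi^-)$ to values proportional to $(1,\lambda,\lambda^2,\lambda^3)$, where $\lambda=1/\kappa_k+O(\epsilon^2)$. The limiting fidelity satisfies
\[
1-F=\frac{\lambda-\lambda^4}{1-\lambda^4}<\frac1{\kappa_k}.
\]
\end{theorem}

One might hope to do better with strong or composite pulses, noncommuting checks, or swaps between the electron and the nuclei. Our main result shows that almost nothing can be gained in these ways. It holds even if perfect entangling gates between the nuclei are supplied for free (Appendices~\ref{appB} and \ref{appC}).

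\begin{theorem}\label{thm2}
Let a nuclear register of finite dimension at least two start in the completely mixed state. Apply any number of cycles of depth at most $k+1$. The cycles may differ and may be chosen at random, and all nuclear unitaries, including $W_0$ and $W_1$, may act on the whole register. Then the fidelity of the register with any pure state satisfies
\[
1-F\ge\frac1{\kappa_k+3}.
\]
\end{theorem}

Let $F_{\rm opt}$ be the supremum of the Bell-state fidelity of two initially unpolarized nuclei, over protocols of all depths. The two theorems give
\begin{equation}
\frac{p^2}{(1-p)^2+3p^2}\ \le\ 1-F_{\rm opt}\ \le\ \frac{p^2}{(1-p)^2}.
\label{main}
\end{equation}
The two sides differ by $O(p^4)$. Table~\ref{tab} shows that they are already close at $p=0.1$, where the infidelity of Eq.~(\ref{old}) is reduced fifteenfold.

The tolerable noise also increases. Equation~(\ref{old}) passes the entanglement witness $F>1/2$ only for $p<1-1/\sqrt2\approx0.29$. Our protocol passes it when $\lambda+\lambda^2+\lambda^3<1$, which at large $k$ allows $p$ up to about $0.42$.

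\begin{table}[tb]
\caption{Infidelities at $p=0.1$, evaluated from the closed formulas. The protocol of Ref.~\cite{Wang} has infidelity $0.19$ in the same model.}
\label{tab}
\begin{tabular}{c|c|c|c}
\hline
$k$ & $\kappa_k$ & This work ($\epsilon\to0$) & Lower bound\\
\hline
1 & 9 & 0.111 & 0.083\\
2 & 16.2 & 0.062 & 0.052\\
4 & 27.8 & 0.036 & 0.032\\
$\infty$ & 81 & 0.0123 & 0.0119\\
\hline
\end{tabular}
\end{table}

Theorem~\ref{thm1} has two practical drawbacks. Its pumping rate is of order $\epsilon^2$. It also assumes independent flips, whereas a spectator spin is coherent and remembers earlier gates. Both drawbacks can be removed at the cost of a constant factor.

To describe cross-talk, we replace each noisy layer by the unitary
\begin{equation}
\proj0\otimes W_0\otimes U_0+\proj1\otimes W_1\otimes U_1 .
\label{cross}
\end{equation}
The unknown unitaries $U_0$ and $U_1$ act on an arbitrary environment and may vary from layer to layer. We assume only that, in operator norm,
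\begin{equation}
\tfrac14\|U_0-U_1\|^2\le p
\label{norm}
\end{equation}
for the check layers. The environment may initially be correlated with the nuclei, and each reset may disturb it arbitrarily. Independent flips are the special case of one fresh environment qubit per layer.

For the GHZ state $(\ket{0\cdots0}+\ket{1\cdots1})/\sqrt2$ of $n$ nuclei, a round consists of $n$ cycles with
\[
(S,W)=(X_1\cdots X_n,\,Z_1),\qquad (S,W)=(Z_1Z_j,\,X_j),
\]
for $j=2,\dots,n$. We now take $\theta_0=\theta_k=\pi/(2k)$ and $\theta_t=\pi/k$ otherwise. Each check is also enclosed, independently with probability $1/2$, between two $X_e$ pulses. This is a form of Pauli twirling \cite{Wallman}. Appendix~\ref{appD} proves the following.

\begin{theorem}\label{thm3}
Assume Eqs.~(\ref{cross}) and (\ref{norm}), with $kp\le1/2$. After $m$ rounds, from any initial state, the GHZ fidelity satisfies
\[
1-F\le n\left[\frac{\pi^2}{2}\Big(\frac pk+p^2\Big)+(kp)^m\right].
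\]
In particular, $k=\lfloor1/(2p)\rfloor$ gives $1-F\le n(25p^2+2^{-m})$.
\end{theorem}

Second-order accuracy thus takes only $O(\log(1/p))$ rounds. We show in Appendix~\ref{appA} that $1/(\kappa_k+3)\ge(p/k+p^2)/4$. For fixed $n$, this faster protocol is therefore optimal up to a constant factor.

We finally state the scope of these results. The suppression applies to electron phase errors, including those caused by spectators. It does not apply to errors on the target nuclei, such as cross-talk between the targets themselves, and longer cycles accumulate more of these. If each round also fails arbitrarily with independent probability $\eta$, the bound of Theorem~\ref{thm3} grows by $2n\eta$. A gain is thus expected when electron phase errors dominate, and we make no fidelity prediction for the sample of Ref.~\cite{Wang}.

The parameter $p$ refers to a whole layer. If the two gates of a check run in sequence, each with flip probability $p_0$, then Theorem~\ref{thm1} applies with $p=2p_0(1-p_0)$ and Theorem~\ref{thm2} with $p=p_0$. To leading order, the optimum then lies between $p_0^2$ and $4p_0^2$. Theorem~\ref{thm2} does not cover protocols that read out the electron, as in Refs.~\cite{Campbell,Cramer}, use its third level, or discard helper nuclei.

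\textit{Summary.}---We have shown that one resettable electron spin can pump nuclear spins into an entangled state with an error quadratic in its own phase-flip probability. For two nuclei, we have found the optimal leading error at every circuit depth, together with explicit pulses that attain it. The quadratic suppression survives coherent cross-talk to spectator spins and extends to larger GHZ states. The proofs use only controlled gates and resets, so they apply to other registers operated through a dephasing ancilla qubit.

\appendix

\section{Steady state of the protocol}\label{appA}

Let $T_\pm$ be the matrices with entries $(\pm v)^{|t-u|}$, for $0\le t,u\le k$. They are positive definite, and multiplication verifies the standard formula \cite{KMS}
\begin{equation}
(1-v^2)T_\pm^{-1}=B\mp vJ .
\label{inverse}
\end{equation}
Here $B=\mathrm{diag}(1,1+v^2,\dots,1+v^2,1)$ and $J_{tu}=\delta_{|t-u|,1}$.

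\begin{lemma}\label{ratio}
The maximum of $\alpha^TT_+\alpha/\alpha^TT_-\alpha$ over real $\alpha\ne0$ is $\kappa_k$. It is attained by Eq.~(\ref{alpha}).
\end{lemma}

\begin{proof}
Put $w_t=\cos[(t-k/2)\varphi]>0$ and $\mu=2v\cos\varphi/(1+v^2)$. Then $vJw=\mu Bw$: the interior rows are a cosine identity, and the two end rows are Eq.~(\ref{phi}). By the Perron--Frobenius theorem, $\mu<1$ is the spectral radius of $vB^{-1}J$, whose eigenvalues are real.

The required maximum is the largest eigenvalue of $T_+T_-^{-1}=(B-vJ)^{-1}(B+vJ)$. This is $(1+\mu)/(1-\mu)=\kappa_k$. The maximizer is $T_-^{-1}w\propto Bw$, which is Eq.~(\ref{alpha}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $\xi_j=1$ if a flip occurs in check $j$, and $\xi_j=0$ otherwise. In the sector $S=\pm1$, the amplitude of $\ket1$ after the train (\ref{train}) is
\[
\frac\epsilon2\sum_{t=0}^k\alpha_t\prod_{j=t+1}^k\big[-S(-1)^{\xi_j}\big]+O(\epsilon^3).
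\]
The signs $(-1)^{\xi_j}$ are independent with mean $v$. The probability that the correction is applied is therefore
\begin{align*}
f&=\tfrac14\epsilon^2\,\alpha^TT_-\alpha+O(\epsilon^4)\qquad(S=+1),\\
h&=\tfrac14\epsilon^2\,\alpha^TT_+\alpha+O(\epsilon^4)\qquad(S=-1).
\end{align*}
A flip in the correction layer is erased by the reset. By Lemma~\ref{ratio}, $\lambda=f/h=1/\kappa_k+O(\epsilon^2)$.

In the Bell basis, each Kraus operator of a cycle is a diagonal matrix times a permutation. The Bell populations thus follow a Markov chain, whatever the coherences. Each link of the ladder (\ref{ladder}) has $S=+1$ on its left and $S=-1$ on its right. It is crossed to the right with probability $f$ and to the left with probability $h$. Both cycles therefore satisfy detailed balance with respect to $(1,\lambda,\lambda^2,\lambda^3)$.

For small $\epsilon$ we have $0<f,h<1$. The chain for a round is then irreducible and aperiodic, so it converges to this distribution. As $\epsilon\to0$, the infidelity $(\lambda-\lambda^4)/(1-\lambda^4)$ tends to a value strictly below $1/\kappa_k$.
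\end{proof}

We also record the estimate used after Theorem~\ref{thm3}. Row sums and Eq.~(\ref{inverse}) give $\|T_+\|\le k+1$ and $\|T_-^{-1}\|\le(1-p)/p$. Hence $\kappa_k\le(k+1)(1-p)/p$, and so $\kappa_k+3\le3k/p$. From $\kappa_k\le(1-p)^2/p^2$ we get $\kappa_k+3\le1/p^2$. Together these give $p/k+p^2\le4/(\kappa_k+3)$.

\section{Two lemmas for the fidelity limit}\label{appB}

The joint states in which the nuclei are in a given pure state form a two-dimensional subspace, which we call a \emph{plane}. To prove Theorem~\ref{thm2}, we bound the weight that can be concentrated in any plane during a cycle. This needs one geometric lemma and one algebraic lemma.

Let $V$ be a plane of the electron--nuclear space, with projector $\Pi_V$. Choose an orthonormal basis $u_1,u_2$ of $V$ that diagonalizes $\Pi_VZ_e\Pi_V$. Since $\langle u_1|u_2\rangle=\langle u_1|Z_e|u_2\rangle=0$, we can write
\begin{equation}
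\ket{u_i}=\cos\frac{\vartheta_i}{2}\ket0\ket{g_i^0}+\sin\frac{\vartheta_i}{2}\ket1\ket{g_i^1},
\label{normal}
\end{equation}
with $\vartheta_i\in[0,\pi]$ and unit vectors $g_1^0\perp g_2^0$, $g_1^1\perp g_2^1$. Put $c_i=\cos\vartheta_i$ and $s_i=\sin\vartheta_i$.

For $m=0,1$, let $\omega_m=\langle m|u_1\rangle\wedge\langle m|u_2\rangle$ be the exterior product of the two nuclear components. It changes only by a phase under a change of orthonormal basis of $V$. Define
\begin{equation}
\Delta_\pm(V)=\big(\|\omega_0\|\pm\|\omega_1\|\big)^2=\frac{1+c_1c_2\pm s_1s_2}{2}.
\label{Delta}
\end{equation}
The second form follows from $\|\omega_0\|=\cos\frac{\vartheta_1}2\cos\frac{\vartheta_2}2$ and $\|\omega_1\|=\sin\frac{\vartheta_1}2\sin\frac{\vartheta_2}2$.

\begin{lemma}\label{plane}
Controlled unitaries (\ref{layer}) preserve $\Delta_\pm$. For every electron unitary $R$, $\Delta_-(RV)\le\Delta_+(V)$.
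\end{lemma}

\begin{proof}
A controlled unitary preserves each $\|\omega_m\|$. Every $R$ is a real rotation between two diagonal unitaries, and the latter are controlled unitaries. It remains to treat a real rotation. Expanding the new exterior products $\omega_m'$, the cross terms cancel in the sum, so that $\omega_0'+\omega_1'=\omega_0+\omega_1$. Hence
\[
\big|\|\omega_0'\|-\|\omega_1'\|\big|\le\|\omega_0+\omega_1\|\le\|\omega_0\|+\|\omega_1\|.\qedhere
\]
\end{proof}

\begin{lemma}\label{gamma}
For $\kappa>\kappa_k$, there are finite numbers $1\le\gamma_0\le\dots\le\gamma_k$ such that, for all real $a,b$ and $1\le j\le k$,
\begin{gather}
a^2-\kappa b^2\le\gamma_0(a-b)^2,\label{g0}\\
(1-v^2)(a^2-\kappa b^2)+\gamma_{j-1}v^2(a+b)^2\le\gamma_j(a-b)^2.\label{gj}
\end{gather}
\end{lemma}

\begin{proof}
For $j\le k$, call a real sequence $(a_t,b_t)_{t=0}^j$ admissible if $a_{t-1}-b_{t-1}=v(a_t+b_t)$ for $1\le t\le j$. On such sequences, define
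\[
Q_j=a_0^2-\kappa b_0^2+(1-v^2)\sum_{t=1}^j(a_t^2-\kappa b_t^2).
\]

Suppose first that $a_j=b_j$. Extend the sequence by zeros and put $\alpha_t=a_t-va_{t+1}=b_t+vb_{t+1}$. Then $a_t=\sum_{u\ge t}v^{u-t}\alpha_u$, so
\[
\alpha^TT_+\alpha=\sum_t(\alpha_t^2+2v\alpha_ta_{t+1})=\sum_t(a_t^2-v^2a_{t+1}^2).
\]
The same calculation with $-v$ gives $\alpha^TT_-\alpha=\sum_t(b_t^2-v^2b_{t+1}^2)$. Thus $Q_j=\alpha^T(T_+-\kappa T_-)\alpha$. By Lemma~\ref{ratio}, $Q_j$ is negative definite on the subspace $a_j=b_j$.

It follows that $Q_j$ has a finite maximum $\gamma_j$ subject to $a_j-b_j=1$. For any other prescribed difference, its maximum is $\gamma_j(a_j-b_j)^2$. The case $j=0$ is Eq.~(\ref{g0}). For $j\ge1$, maximizing over the earlier entries with $(a_j,b_j)=(a,b)$ fixed gives the left side of Eq.~(\ref{gj}). This proves Eq.~(\ref{gj}), and shows that $\gamma_j$ is the maximum of its left side over $a-b=1$.

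Finally, $\gamma_0=\kappa/(\kappa-1)>1$ is attained at $b=1/(\kappa-1)$, where $a+b>1$. Inserting this point in Eq.~(\ref{gj}) gives $\gamma_1\ge\gamma_0$. The map $\gamma_{j-1}\mapsto\gamma_j$ is nondecreasing and independent of $j$, so the whole sequence is nondecreasing.
\end{proof}

\section{Proof of the fidelity limit}\label{appC}

Fix $\kappa>\kappa_k$ and put $K=\kappa+2$. We show that a cycle of depth at most $k+1$ preserves the set of nuclear states whose largest eigenvalue is at most $K/(K+1)$. This set is convex and contains the completely mixed state. Theorem~\ref{thm2} then follows by conditioning on any random choices and letting $\kappa\downarrow\kappa_k$.

The spectrum of a state in this set is majorized by $(K,1,0,\dots,0)/(K+1)$. The state is therefore a mixture of states with exactly that spectrum. Dropping the normalization, it suffices to consider the input
\[
\rho_0=\proj0\otimes\big(K\proj\psi+\proj{\psi'}\big),\qquad\psi\perp\psi'.
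\]

A cycle without layers acts unitarily on the nuclei. In any other cycle, unconditional nuclear unitaries can be absorbed into the layers, and a pulse after the last layer does not affect the nuclei. The cycle thus consists of steps, each an electron pulse followed by a layer.

Let $\rho_j$ be the joint state after $j$ steps. All operations are mixtures of unitaries, so $\Tr\rho_j=K+1$ and $\|\rho_j\|\le K$. We claim that, for $j\le k$ and every plane $V$,
\begin{equation}
\Tr[(1-\Pi_V)\rho_j]\ge1-\gamma_j\Delta_-(V).
\label{inv}
\end{equation}

\textit{Initial state.} Order the angles so that $\vartheta_1\le\vartheta_2$. The two largest eigenvalues of $\langle0|\Pi_V|0\rangle$ are $\cos^2(\vartheta_i/2)$. With $b=\sin(\vartheta_1/2)$ and $a=\cos(\vartheta_2/2)$, this gives
\[
\Tr[(1-\Pi_V)\rho_0]\ge1+Kb^2-a^2 .
\]
For $\beta,\beta'\in[0,\pi/2]$ one has $|\sin\beta'-\sin\beta|\le|\sin(\beta'-\beta)|$. Taking $\beta=\vartheta_1/2$ and $\beta'=(\pi-\vartheta_2)/2$ yields $(a-b)^2\le\Delta_-(V)$. Equation~(\ref{g0}) now proves the claim for $j=0$.

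\textit{One step.} Assume the claim for $j-1$, and write $\gamma=\gamma_{j-1}$. Let $\sigma=R\rho_{j-1}R^\dagger$ be the state after the pulse. By Lemma~\ref{plane}, every plane $V'$ satisfies
\begin{equation}
\Tr[(1-\Pi_{V'})\sigma]\ge1-\gamma\Delta_+(V').
\label{pulse}
\end{equation}
The controlled unitary permutes the planes and preserves $\Delta_-$. It therefore suffices to prove, for every $V$, that
\[
L\equiv\Tr[(1-\mathcal D(\Pi_V))\sigma]\ge1-\gamma_j\Delta_-(V).
\]
Here we have used that $\mathcal D$ is self-adjoint.

The two subspaces spanned by $\ket0\ket{g_i^0}$ and $\ket1\ket{g_i^1}$ are orthogonal and invariant under $Z_e$. In each, dephasing maps the Bloch vector $(s_i,0,c_i)$ of $u_i$ to $(vs_i,0,c_i)$. Call its length $\ell_i$, so that $v\le\ell_i\le1$. The eigenvalues of $\mathcal D(\proj{u_i})$ in this subspace are $1-x_i$ and $x_i$, where
\[
x_i=\frac{1-\ell_i}2,\qquad y_i\equiv x_i(1-x_i)=\frac{(1-v^2)s_i^2}{4}.
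\]
Relabel so that $x_1\le x_2$. Let $u_i'$ be the eigenvector with eigenvalue $1-x_i$, and let $V'$ be the span of $u_1'$ and $u_2'$. Comparing eigenvalues gives
\[
1-\mathcal D(\Pi_V)\ge x_1+(x_2-x_1)(1-\proj{u_1'})+\ell_2(1-\Pi_{V'}).
\]

Take the trace with $\sigma$, using $\Tr\sigma=K+1$ and $\|\sigma\|\le K$. The last term is nonnegative, so we may multiply it by $\ell_1\le1$ before applying Eq.~(\ref{pulse}). This yields
\begin{equation}
L\ge Kx_1+x_2+\ell_1\ell_2\big[1-\gamma\Delta_+(V')\big].
\label{L}
\end{equation}
The plane $V'$ has the form (\ref{normal}), with cosines $c_i/\ell_i$ and sines $vs_i/\ell_i$. By Eq.~(\ref{Delta}),
\[
\ell_1\ell_2\Delta_+(V')=\Delta_-(V)-\frac{1-\ell_1\ell_2}{2}+\frac{1+v^2}{2}s_1s_2 .
\]
Let $G=L-1+\gamma_j\Delta_-(V)$. We must show that $G\ge0$. Equation~(\ref{L}) becomes
\begin{multline}
G\ge Kx_1+x_2+(\gamma-2)\frac{1-\ell_1\ell_2}2\\
+(\gamma_j-\gamma)\Delta_-(V)-\gamma\frac{1+v^2}2s_1s_2 .
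\label{G}
\end{multline}

We have the identity $(1-\ell_1\ell_2)/2=y_1+y_2+(x_2-x_1)^2$. Also $x_1\ge y_1$ and $x_2=y_2+x_2^2\ge y_2+(x_2-x_1)^2$. Since $\gamma\ge1$ and $K=\kappa+2$, the first three terms in Eq.~(\ref{G}) sum to at least
\[
(\kappa+\gamma)y_1+(\gamma-1)y_2 .
\]
For the fourth term we use $\gamma_j\ge\gamma$ and
\[
4\Delta_-(V)=(c_1+c_2)^2+(s_1-s_2)^2\ge(s_1-s_2)^2 .
\]
Collecting terms, we obtain
\begin{multline*}
4G\ge(1-v^2)(\kappa s_1^2-s_2^2)+\gamma_j(s_2-s_1)^2\\
-\gamma v^2(s_1+s_2)^2 .
\end{multline*}
The right side is nonnegative by Eq.~(\ref{gj}) with $a=s_2$ and $b=s_1$. This proves Eq.~(\ref{inv}).

\textit{The last layer.} At most $k$ steps precede the last one. Equation~(\ref{pulse}) therefore holds, with finite $\gamma$, for the state $\sigma$ after the last pulse. Let $W_0,W_1$ define the last layer, and let $\phi$ be any pure nuclear state. Let $V'$ be the span of $\ket0W_0^\dagger\ket\phi$ and $\ket1W_1^\dagger\ket\phi$.

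Since $\mathcal D(\Pi_{V'})=\Pi_{V'}$, the final weight of $\phi$ is $\Tr(\Pi_{V'}\sigma)$. The angles of $V'$ are $0$ and $\pi$, so $\Delta_+(V')=0$. Equation~(\ref{pulse}) then gives $\Tr(\Pi_{V'}\sigma)\le K$. The normalized output has no eigenvalue above $K/(K+1)$, which proves Theorem~\ref{thm2}.\hfill$\square$

\section{Cross-talk with memory}\label{appD}

Put $A_0=(U_0+U_1)/2$ and $A_1=(U_0-U_1)/2$. Then $A_0^\dagger A_0+A_1^\dagger A_1=1$ and $\|A_1\|^2\le p$. A check layer equals $C_S(A_0+Z_eA_1)$. Enclosed between $X_e$ pulses, it becomes $-S\,C_S(A_0-Z_eA_1)$.

The operator $S$ commutes with every operation before the correction. To compute the joint distribution of $S$ and the electron level at that point, we may thus regard $S$ as measured at the start of the cycle. The factor $-S$ is then a global phase.

Averaging over the random pulses cancels the cross terms between $A_0$ and $A_1$. Each check therefore acts as a measurement $\{A_0,A_1\}$ of the environment, with outcome $\xi$, followed by $C_SZ_e^\xi$. The outcomes can be correlated. Given any earlier history, however, $\xi=1$ has probability at most $p$. The number $N$ of flips in the $k$ checks thus obeys
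\begin{equation}
\Pr(N>0)\le kp,\qquad \langle N^2\rangle\le kp+k^2p^2 .
\label{moments}
\end{equation}

The pulse train is a product of $k$ blocks
\[
R\big(\tfrac\pi{2k}\big)\,C_SZ_e^\xi\,R\big(\tfrac\pi{2k}\big).
\]
For $S=-1$ and $N=0$, each block equals $R(\pi/k)$ and the electron ends in $\ket1$. A needed correction is hence missed with probability at most $kp$.

For $S=+1$, we use $Z_eR(\theta)=R(-\theta)Z_e$. A block without a flip equals $Z_e$, and a block with a flip equals $R(\pi/k)$. The whole train equals $R(\pi M/k)Z_e^{k-N}$ for some integer $M$ with $|M|\le N$. By Eq.~(\ref{moments}), a false correction has probability
\[
\Big\langle\sin^2\frac{\pi M}{2k}\Big\rangle\le\frac{\pi^2}{4}\Big(\frac pk+p^2\Big)\equiv\bar f .
\]

Each correction anticommutes with its own stabilizer and commutes with the others. Cross-talk in the correction layer and the reset do not act on the target nuclei. Let $q_m$ be the probability that a given stabilizer equals $-1$ after $m$ rounds. The bounds above hold for every state of the environment, so
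\[
q_{m+1}\le\bar f+kp\,q_m .
\]
For $kp\le1/2$ this gives $q_m\le2\bar f+(kp)^m$. The GHZ state is the only common $+1$ eigenstate of the $n$ commuting stabilizers, so a union bound proves the first inequality of Theorem~\ref{thm3}. The second follows from $\lfloor1/(2p)\rfloor\ge1/(4p)$ and $5\pi^2/2<25$.\hfill$\square$

Suppose finally that each round is replaced, with independent probability $\eta$, by an arbitrary operation ending in a reset. The same recursion then holds with $\bar f+\eta$ in place of $\bar f$. This gives the additional term $2n\eta$ quoted in the main text.

\end{document}
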